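# Alspach's conjecture for groups with no small prime factor and for Cayley graphs with large cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alspach conjectured in 1984 that every connected Cayley graph of even degree on a finite abelian group decomposes into Hamilton cycles. We prove this, for all connection sets, on every group whose order has no prime factor below an absolute constant. For arbitrary finite abelian groups, we show that the natural cut condition is sufficient when strengthened by a constant factor. In particular, the conjecture holds in degree $2k$ whenever all generators have order at least $Ck$.

## 1. Introduction

Let $\Gamma$ be a finite abelian group, and let $S$ be a set of $k$ elements of order at least 3, no two of which are inverse. The graph $X=\mathrm{Cay}(\Gamma,S)$ has edges $\{x,x+s\}$ for $x\in\Gamma$, $s\in S$, and is $2k$-regular. Such graphs are twisted products of cycles, and the following is a central problem on Hamilton decompositions [2].

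**Conjecture** (Alspach [1]). Every connected Cayley graph of even degree on a finite abelian group has a Hamilton decomposition.

The main known cases are:

- degree 4 (Bermond, Favaron and Mahéo [6]);
- degree 6 and odd order (Westlund, Liu and Kreher [16]);
- minimal generating sets in odd order, and in even order when $2s\notin\langle S\setminus\{s\}\rangle$ for all $s$ (Liu [13]);
- order $p$ (trivially) and order $p^2$ (Alspach, Bryant and Kreher [3]; see also [12] for order $pq$);
- graphs covered by Stong's theorem on Cartesian products [15] or by the theorem of Kühn and Osthus on dense robust expanders [10].

Even degree 6 is open in general [8]. An analogue for infinite one-ended groups, with generators of infinite order, was proved in [9].

**Theorem A.** *There is a constant $p_0$ such that, if $|\Gamma|$ has no prime factor below $p_0$, then every connected Cayley graph on $\Gamma$ has a Hamilton decomposition.*

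An *$S$-subgroup* is a subgroup generated by a nonempty subset of $S$. Call $(\Gamma,S)$ *$C$-good* if
$$|\Lambda|\,|S\setminus\Lambda|\ge Ck\quad\text{for every proper $S$-subgroup }\Lambda .$$
Exactly $2|\Lambda||S\setminus\Lambda|$ edges leave $\Lambda$, so being 1-good is necessary for a Hamilton decomposition.

**Theorem B.** *There is an absolute constant $C$ such that $\mathrm{Cay}(\Gamma,S)$ has a Hamilton decomposition whenever $(\Gamma,S)$ is $C$-good. For groups of odd order, $C=5000$ suffices.*

**Corollary.** *A connected $2k$-regular Cayley graph on any finite abelian group has a Hamilton decomposition if all its generators have order at least $Ck$.*

These results do not settle the whole conjecture, and we do not compute $p_0$ or the general constant $C$.

The main idea is to make each 2-factor Hamiltonian separately, using fictitious edges. Local parity arguments then remove the fictitious edges without damaging any factor.

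Theorem A also needs a construction for cuts that are nearly tight. Our starting point there is the method of Ng [14] and Lacaze-Masmonteil [11] for wreath products: thread Hamilton paths through the layers, and force a residual permutation to be a single cycle. We carry this out when consecutive layers are joined only by a matching.

We use the local lemma, the bounded differences inequality, and Pippenger's theorem [4]. The last says that for every $\varepsilon>0$ there is $\delta>0$ such that a 3-uniform hypergraph with all degrees $(1\pm\delta)D>0$ and all codegrees at most $\delta D$ has a matching covering all but an $\varepsilon$ fraction of its vertices.

## 2. Gadgets

The edge $\{x,x+s\}$ is the *$s$-edge at $x$* and has *colour* $s$. The components of colour $s$ are the *$s$-lines*.

To *splice* the $a$-edges at $u$ and $v$ is to replace them by $\{u,v\}$ and $\{u+a,v+a\}$. The new edges need not belong to $X$. A splice between different cycles merges them. If one cycle traverses both edges in the direction $+a$, the splice leaves a single cycle; we call this a *twist*.

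A *recolouring* of an edge set changes colours while preserving the number of edges of each colour at each vertex. The classical example is the *$(a,b)$-switch at $x$*, which exchanges the colours on the square $x,\ x+a,\ x+a+b,\ x+b$. It performs one splice in each of its two colours.

**Definition.** A *gadget for colour $a$* consists of an edge set $B$, its *support*, and some splices on disjoint pairs of $a$-edges of $B$, with the following property. Let $H_s$, $s\in S$, be Hamilton cycles on the vertex set $\Gamma$, not necessarily contained in $X$. Suppose $H_s$ contains the $s$-edges of $B$ for $s\neq a$, and $H_a$ contains the $a$-edges of $B$ as modified by the splices. Then these parts of the cycles can be replaced by the colour classes of some recolouring of $B$ so that every $H_s$ remains a Hamilton cycle.

Applying the definition to one gadget at a time gives the following.

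**Lemma 1.** *Recolour a set $B_0$, and perform the splices of some gadgets whose supports are disjoint from each other and from $B_0$. If every colour becomes a Hamilton cycle, then $X$ has a Hamilton decomposition in which all edges outside $B_0$ and the supports keep their colours.* ∎

Consider three disjoint paths in lines of one colour, with left and right ends $l_i,r_i$ for $i=0,1,2$. They pair their ends as $M_0=\{l_0r_0,l_1r_1,l_2r_2\}$. Splice the middle path once with each of the others. Depending on the order of the splices along the middle path, the pairing becomes
$$M_1=\{l_0l_1,\ r_1r_2,\ r_0l_2\}\quad\text{or}\quad M_2=\{r_0r_1,\ l_1l_2,\ l_0r_2\}.$$
The next lemma is in the spirit of Xuong's argument on adjacent edges [18] and of the mod 2 relations among matchings in [7].

**Lemma 2.** *For any perfect matching $M$ of the six ends, $M\cup M_i$ is a single cycle for exactly zero or two values of $i$.*

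*Proof.* Two perfect matchings on six points form one cycle exactly when they are disjoint. The $M_i$ form a 1-factorisation of the $K_{3,3}$ with sides $\{l_0,r_1,l_2\}$ and $\{r_0,l_1,r_2\}$. The matching $M$ has one or three edges in this graph. In the first case it meets exactly one $M_i$. In the second it equals some $M_i$ or meets all three. ∎

Suppose $b$ has order at least 3 modulo $\langle a\rangle$. The *$(a,b)$-patch at $x$* is the 12-edge grid on the nine distinct vertices $x+ia+jb$, $0\le i,j\le2$. It has three states: unchanged; switched at $x$ and $x+a+b$; or switched at $x+a$ and $x+b$. In each of the two colours these states give $M_0,M_1,M_2$.

If each of the two colours is Hamiltonian in some state, Lemma 2 shows that each is Hamiltonian in two states. They therefore have a common good state. Hence **a patch is a gadget for $a$ that splices the line of $x+b$ to the lines of $x$ and $x+2b$.**

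Two further lemmas let us pack gadgets. A *chain* is a sequence $\Lambda_0<\Lambda_1<\dots<\Gamma$ with $\Lambda_{i+1}=\Lambda_i+\langle b_i\rangle$ and $b_i\in S\setminus\Lambda_i$. Its $i$th step puts *load* $1/|\Lambda_i|$ on $b_i$.

**Lemma 3.** *Let $(\Gamma,S)$ be $C$-good, and prescribe an $S$-subgroup for each $a\in S$. There are chains starting from these subgroups such that each chain has total load at most $2/C$, and each generator receives load at most $6/C$ from all the chains together.*

*Proof.* Proper $S$-subgroups have order at least $C$, and orders at least double along a chain. This gives the first bound for every chain.

Given prices $y_b\ge0$, build a chain by always taking the cheapest available generator. Fix $t\ge0$, and suppose the first step of price greater than $t$ starts at $\Lambda$. Then all of $S\setminus\Lambda$ has price greater than $t$. So the steps of price greater than $t$ have total load at most
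$$\frac2{|\Lambda|}\le\frac{2\,|\{b:y_b>t\}|}{Ck}.$$
Integrating over $t$, the chain costs at most $2\sum_b y_b/(Ck)$. Sum over the $k$ starting subgroups and apply the minimax theorem. We obtain, for each $a$, a probability distribution on chains such that every $b$ has total expected load at most $2/C$.

We round as in Beck and Fiala [5]. Suppose $N>0$ of the probabilities lie strictly between 0 and 1. They belong to at most $N/2$ distributions. Call $b$ *heavy* if the corresponding $N$ chains, each counted with coefficient 1, put load more than $4/C$ on it. Fewer than $N/2$ generators are heavy. We can therefore vary these $N$ probabilities, preserving the total mass of each distribution and the expected loads of the heavy generators, until another probability reaches 0 or 1. Repeat. Once $b$ is not heavy, its load can increase by at most $4/C$ in total. ∎

**Lemma 4.** *Let $B_0$ be an edge set, and let $B_1,B_2,\dots$ be finitely many independent random edge sets of size at most $J$. Suppose $\sum_{i\ge1}\Pr(e\in B_i)\le\mu$ for every edge $e$, and $\Pr(B_i\cap B_0\ne\emptyset)\le\mu'$ for every $i\ge1$. If $J\mu+\mu'\le1/8$, then with positive probability all the sets are pairwise disjoint.*

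*Proof.* The bad events are the intersections of two sets. Those involving a given random $B_i$ have total probability at most $1/8$. Each bad event involves at most two random sets. Apply the local lemma, giving each event $E$ the parameter $2\Pr(E)$. ∎

## 3. Odd order

In this section $S$ may be a multiset of nonzero elements, with different members giving different colours and possibly parallel edges. Section 2 applies unchanged.

**Proposition 5.** *Let $|\Gamma|$ be odd and $(\Gamma,S)$ be $5000$-good. Prescribe one $s$-edge $e_s$ for each $s\in S$. Then $X$ decomposes into Hamilton cycles $H_s$ with $e_s\in H_s$.*

*Proof.* Put $C=5000$. For each $a$, take the chain from $\langle a\rangle$ given by Lemma 3. Consider a step from $\Lambda$ to $\Lambda+\langle b\rangle$, of odd index $n$. Write each coset of the larger group as a union of $\Lambda$-cosets $K,K+b,\dots,K+(n-1)b$. For $j=0,2,\dots,n-3$, take the $(a,b)$-patch at a uniformly random point of $K+jb$, making all choices independently.

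By induction along the chain, the splices for colour $a$ form a spanning tree on the $a$-lines. They therefore produce a Hamilton cycle.

A given edge lies in at most six $(a,b)$-patches. Apply Lemma 4 with $B_0=\{e_s:s\in S\}$ and
$$J=12,\qquad \mu=6(2/C+6/C),\qquad \mu'=12/C.$$
Since $588/5000<1/8$, the patches can be chosen disjoint from each other and from $B_0$. Lemma 1 finishes the proof. ∎

## 4. Proof of Theorem A

Given $F=\mathrm{Cay}(\Lambda,S)$ and $\phi\in\Lambda$, let $F(n,\phi)$ consist of $n$ copies of $F$, called *layers*, together with the following edges. For $i<n$, join $x$ in layer $i$ to $x$ in layer $i+1$. Join $x$ in layer $n$ to $x+\phi$ in layer 1.

**Proposition 6.** *For every $\kappa_0>0$ there is $p_1$ with the following property. Suppose that $m=|\Lambda|$ has no prime factor below $p_1$, that $k=|S|\ge\kappa_0m$, and that $n\ge p_1$ is odd. Then $F(n,\phi)$ has a Hamilton decomposition.*

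*Proof of Theorem A from Proposition 6.* Put $C=5000$. By Proposition 5 we may assume that some proper $S$-subgroup $\Lambda$ satisfies $mr<Ck$, where $m=|\Lambda|$ and $r=|S\setminus\Lambda|\ge1$. As $m\ge p_0$, we have $r<k/2$. Hence $k<2|S\cap\Lambda|<m$, and so $r<C$. Moreover $|S\cap\Lambda|>k/2>mr/(2C)$. We can therefore split $S\cap\Lambda$ into $r$ parts, each of size at least $m/(3C)$.

The images of the $r$ remaining generators in $\Gamma/\Lambda$ form a $C$-good multiset when $p_0\ge C^2$. By Proposition 5, the quotient multigraph decomposes into $r$ Hamilton cycles. Combine the preimage of each cycle with the edges of one part of $S\cap\Lambda$. This decomposes $X$ into $r$ spanning graphs of the form $F(n,\phi)$, with $n=|\Gamma/\Lambda|\ge p_0$ odd. Apply Proposition 6 to each. ∎

We now prove Proposition 6. Choose $\eta$ small in terms of $\kappa_0$, then an integer $h$ large in terms of $\eta$, and finally $p_1$ large. The notation $o(\cdot)$ refers to $p_1\to\infty$.

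### Step 1: a token game

Place labelled tokens on $k$ vertices of $F$ and labelled holes on the others. A *move* is a system of vertex-disjoint directed paths that has exactly one arc of each colour, and whose arc tails are exactly the token positions. Each token advances along its arc. The hole at the end of each path jumps to the start of that path. A move is a permutation of sign $(-1)^k$.

It suffices to find $n$ consecutive moves whose composite, followed by translation by $\phi$, fixes every token and permutes the holes in one cycle.

To see this, note that $(\Lambda,S)$ is 5000-good: a nontrivial proper subgroup has order between $p_1$ and $m/p_1$, and so misses at least half of $S$. By Proposition 5, layer $i$ has a Hamilton decomposition with the $k$ edges of move $i$ in different cycles.

Delete these edges. Each token now has a Hamilton path of layer $i$ from its old position to its new one. Joining its paths by edges between layers gives a Hamilton cycle of $F(n,\phi)$. The remaining edges are traced by the holes, which traverse the deleted paths backwards. They form one further Hamilton cycle.

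### Step 2: routes

For a fixed $\ell\ge3$, a *route* from $x$ to $y\ne x$ is a path with successive steps $c_1,c_1,c_2,c_2,\dots,c_\ell,c_\ell$, where $c_i\in A=S\cup(-S)$.

*There are $\ell$ and $\beta>0$, depending only on $\kappa_0$, such that any two vertices are joined by $\beta m$ routes with pairwise disjoint interiors and pairwise disjoint colour sets.*

A nontrivial character $\chi$ of $\Lambda$ is equidistributed on at least $p_1$ roots of unity. So at most half of the elements of $A$ have $\chi$-value within angle $\kappa_0$ of $\pm1$. Since $\sum_{c\in A}\chi(c)$ is real, its absolute value is at most $(1-\gamma)|A|$, for some $\gamma=\gamma(\kappa_0)>0$. By Fourier inversion and Parseval's identity, the number of solutions of $2\sum c_i=y-x$ in $A^\ell$ is at least
$$\frac{|A|^\ell}{m}-(1-\gamma)^{\ell-2}|A|^{\ell-1}\ge\frac{|A|^\ell}{2m}$$
for a suitable $\ell$.

Prescribing an interior vertex, prescribing some $c_i$, or requiring a repeated vertex imposes a further linear equation. Its coefficients lie in $\{0,1,2\}$ and are not all equal. Since $m$ is odd, it leaves at most $m^{\ell-2}$ solutions. The routes can therefore be chosen greedily.

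### Step 3: a random home for the tokens

Partition $\Lambda$ into *cells*. If $\phi=0$, these are singletons. Otherwise they are progressions of difference $\phi$ with lengths in $[h,2h)$. Put each cell into a set $Y$ independently with probability $\kappa=k/m<1/2$. Independently give each vertex $x$ a uniform label $\lambda(x)\in\mathbb Z_h$.

Call a colour *exceptional* if it equals $j\phi$ with $|j|<2h$. There are at most $2h$ exceptional colours. With high probability the following hold.

1. $|Y|=k+o(m)$ and $|Y\triangle(Y-\phi)|\le2m/h$. Each label occurs $(1+o(1))m/h$ times.
2. For every $x$, at least $0.7k$ colours $s$ have $x+s\notin Y$ or $x-s\notin Y$. For every non-exceptional $s$, at least $0.45k$ points $x\in Y$ have $x+s\notin Y$.
3. For every two vertices, at least $4^{-\ell}\beta m$ of the routes from Step 2 have interior outside $Y$.
4. For every $z$, at most $2m/h$ elements $c$ satisfy $\lambda(z+2c)=\lambda(z+c)+1$.
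5. Form a hypergraph on two copies of $Y$ and the non-exceptional colours. Its triples $(x,y,s)$ are those with $y=x\pm s$ and $\lambda(y)=\lambda(x)+1$. All its degrees are $(1+o(1))\,2\kappa k/h$.

Indeed, the bound on $Y\triangle(Y-\phi)$ is deterministic. Each remaining statement concerns a count whose expectation is immediate and which changes by $O(h)$ when one cell or label is resampled. For a vertex degree in (5), first condition on that vertex's own cell and label. There are $O(m^2)$ counts, so bounded differences and a union bound apply.

Fix such an outcome. The hypergraph has codegrees at most 2, so Pippenger's theorem gives a matching of size $k-o(m)$. Regard its triples as arcs $x\to y$, and discard those with $\lambda(y)=0$. What remains is a system $P$ of disjoint directed paths in $Y$ with at least $k-2m/h$ arcs, all of different colours.

### Step 4: extending partial moves

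**Claim.** *Let $1/h\le\varepsilon\le\eta$, and suppose the token set $Z$ satisfies $|Z\triangle Y|\le\varepsilon m$. Any set of at most $\varepsilon m$ vertex-disjoint arcs from tokens to holes, of different colours, extends to a move with $O(\varepsilon m)$ heads outside $Y$.*

*Proof.* Greedily give each unused exceptional colour an arc starting at a token, keeping all the arcs so far vertex-disjoint. Next add every arc of $P$ that starts in $Z$ and shares no vertex or colour with these arcs. Only $O(\varepsilon m)$ tokens and colours remain unassigned.

Let $x$ be an unassigned token position and $s$ an unused colour, necessarily non-exceptional. Call a vertex *vacant* if it lies outside $Y\cup Z$ and is not a current head. By (2):

- at least $0.7k-O(\varepsilon m)$ current arcs have a colour $s'$ for which one of $x\pm s'$ is vacant;
- at least $0.45k-O(\varepsilon m)$ current arcs have a tail $x'$ for which $x'+s$ is vacant.

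Thus at least $0.1k$ unprescribed arcs have both properties.

The two vacant vertices can coincide only if $x'=(x-s)\pm s'$. By (4) with $z=x-s$, this holds for at most $2m/h+1$ arcs of $P$. Only $O(\varepsilon m)$ current arcs lie outside $P$. So we can choose an arc for which the two vacant vertices differ. Replace it by $x\to x\pm s'$ and $x'\to x'+s$.

The new heads are not token positions, so no cycle is created. One more token has been assigned, at the cost of two new heads outside $Y$. The error terms therefore stay $O(\varepsilon m)$ until every token is assigned. ∎

Call $Z$ *normal* if $|Z\triangle Y|\le\eta m$. In a normal position, take at most $\eta m$ disjoint paths $x,x+c,x+2c$ of different colours, each holding a token followed by two holes. Extend the arcs $x\to x+c$ to a move. For the next move, use the arcs $x+c\to x+2c$ and reverse all the other arcs.

The second system is a move: its heads are distinct, and it is acyclic because no arc enters a midpoint $x+c$. The effects of the added arcs cancel. Thus the two moves slide the chosen tokens two steps, exchanging each token with the holes it passes, and change nothing else. We call this a *round*. Empty rounds are allowed.

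### Step 5: solving the game

Start with a $k$-set $Z_0$ such that $|Z_0\triangle Y|=o(m)$. Make one move using the Claim with $\varepsilon=1/h$. Both the resulting token set $Z_1$ and the target set $Z^*=Z_0-\phi$ differ from $Y$ in $O(m/h)$ places.

By (3), in a normal position any two vertices are joined by a route whose interior holds only holes, and whose interior and colours avoid any given $\eta m$ vertices and colours. We can therefore perform each of the following *tasks* in a number of rounds bounded in terms of $\ell$.

(a) *Transfer a token to the position of a given hole.* Follow one route.

(b) *Exchange two tokens.* Make three transfers, using a spare hole.

(c) *Perform a given even permutation of four holes, fixing everything else.* Join the four holes and one token by ten routes forming a subdivision of $K_5$. Wilson's theorem [17] says that, in a 2-connected bipartite graph other than a cycle, closed walks of one sliding piece produce every even permutation of the other pieces. Take such a walk for the token and cancel immediate reversals. The result is a sequence of complete routes.

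Tasks (a) and (b) may permute holes. Tasks concerning disjoint sets of vertices can be run simultaneously, in batches of at most $\eta m/(100\ell)$, on disjoint vertices and colours. If the token set is within $O(m/h)$ of $Y$ between batches, it stays normal throughout. Any such family of tasks thus takes a number of rounds bounded in terms of $\kappa_0$.

First use (a) to change the token set from $Z_1$ to $Z^*$. Every permutation is a product of two involutions, so two families of tasks (b) then bring the token that started at $x$ to $x-\phi$, for every $x\in Z_0$.

We have made an odd number of moves, and translation by $\phi$ is an even permutation. Hence the composite including this translation fixes the tokens and has sign $(-1)^k$ on the holes. Since $m$ is odd, this is the sign of an $(m-k)$-cycle. It remains to perform an even permutation of the holes.

Write this permutation as a product $\iota_1\iota_2$ of involutions. If both are even, two families of tasks (c) suffice. Otherwise choose a transposition $\tau_i$ occurring in $\iota_i$, and use the three factors $(\iota_1\tau_1)(\tau_1\tau_2)(\tau_2\iota_2)$.

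The total number of moves is odd and bounded in terms of $\kappa_0$. Add empty rounds to reach exactly $n$ moves. This proves Proposition 6 and Theorem A. ∎

## 5. Gadgets in arbitrary abelian groups

In even order we need more flexible gadgets than patches. We construct them in infinite groups and transfer them to finite groups by compactness.

Let $L$ be an abelian group generated by a finite set $T$ of elements of infinite order, distinct up to sign. Fix $a\in T$. Let $\widetilde G_a$ be the simple graph on the set $Q=L/\langle a\rangle$ of $a$-lines in which $y$ is joined to $y\pm t$ for $t\in T\setminus\langle a\rangle$.

A *diagram* on a finite nonempty set of lines is a perfect matching of their left and right ends. It extends to larger sets by adding straight strands. Multiply diagrams by concatenation, with product zero if a closed loop appears, and take linear combinations over $\mathbb F_2$. This is the Brauer algebra with parameter zero.

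Any perfect matching $M$ of the ends defines a linear functional, equal to 1 on exactly those diagrams that form a single cycle with $M$. A *test* is a sum of such functionals. If $\tau$ is a test, so is $\gamma\mapsto\tau(\alpha\gamma\beta)$. We may therefore identify elements on which all tests agree.

An edge $e$ of $\widetilde G_a$ also denotes the diagram of a splice between its two lines. Then $e^2=0$, and disjoint edges commute. Distinct edges with a common vertex satisfy
$$efe=e,\qquad ef+fe=1.\tag{5.1}$$
The second relation is Lemma 2.

Call an element $\alpha$ *realisable* if there is a finite edge set $B$ of $\mathrm{Cay}(L,T)$ with the following properties.

- The $a$-edges of $B$ form one segment on each of a set of lines supporting $\alpha$.
- Take any test $\tau$ with $\tau(\alpha)=1$. For each other colour in $B$, close its paths into a single cycle by any matching of their ends. Then some recolouring of $B$ keeps each of these a single cycle and turns colour $a$ into paths whose diagram $\delta$ has $\tau(\delta)=1$.

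The set $B$ can be enlarged, or translated along $a$.

**Realisable elements form a subalgebra.** For a sum, a test that equals 1 on $\alpha+\beta$ equals 1 on one of the summands. For a product $\alpha\beta$, put the set for $\beta$ far to the right of the set for $\alpha$. Recolour the first set using the test $\tau(\,\cdot\,\beta)$, obtaining $\delta$. Then recolour the second using $\tau(\delta\,\cdot\,)$.

We have three basic constructions. Each uses only colour $a$ and one other colour $b$.

**(R1)** *If $b$ has order at least 3 in $Q$, the product of two consecutive edges in direction $b$ is realisable.* Use a patch. The test equals 1 on two of its three states, and colour $b$ is a single cycle in two.

**(R2)** *If $b$ has order at least 4 in $Q$, and $e_0,e_1,e_2$ are consecutive edges in direction $b$, then $e_0e_2$ is realisable.* Switch either at $x$ and $x+a+2b$, or at $x+a$ and $x+2b$. Both choices give $e_0e_2$ in colour $a$. They give $M_1$ and $M_2$ in colour $b$, so one of them works by Lemma 2.

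**(R3)** *If $b$ has order 2 in $Q$, and $e$ is an edge in direction $b$, then two copies of $e$ can be realised arbitrarily far apart, using $a$-edges only near these two places.* Write $2b=ja$. Then $a$ has order $|j|$ modulo $\langle b\rangle$.

- If $|j|\ge3$, argue as in (R2), replacing $2b$ by a large even multiple of $b$. The three $b$-paths lie on distinct lines.
- If $|j|=1$, a switch only reverses a segment of a $b$-line. So $e$ itself is realisable.
- If $|j|=2$, we may write $b=a+z$ with $2z=0$. Take the eight $a$- and $b$-edges between consecutive pairs $\{x+ia,\ x+ia+z\}$, $i=0,1,2$. Consider three states: unchanged; colours exchanged on the four edges between the first two pairs; and switched at $x$. In each colour they give all three pairings of the four ends. Any matching of the ends closes exactly two of these into a single cycle. As in (R1), $e$ itself is realisable.

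**Lemma 7.** (i) *The product of any two adjacent edges of $\widetilde G_a$ is realisable.*

(ii) *If $\widetilde G_a$ is bipartite and some generator has order at least 3 in $Q$, then every product of an even number of edges is realisable.*

*Proof.* Suppose $e,f,g$ are distinct edges at one vertex, and $w$ is an element commuting with $e$ and $f$. By (5.1),
$$(ef)(gw)+(gw)(ef)=(e+f)w,\qquad ef\,(e+f)w=ew.$$
Hence
$$\text{if $ef$ and $gw$ are realisable, so is $ew$.}\tag{5.2}$$

(i) Fix a vertex $y$ of degree at least 2. If some generator has order at least 3 in $Q$, let $g,g'$ be its two edges at $y$; then $gg'$ is realisable by (R1). Otherwise take any two edges $g,g'$ at $y$; then $gg'=gg'gg'$ is realisable by two interleaved applications of (R3).

Put $w=g+g'$. Then $w^2=1$, and the products of $w$ with $g$ or $g'$, in either order, are realisable.

Let $e$ be another edge at $y$, in direction $b$. It commutes with $w$. If $b$ has order at least 3 in $Q$, let $f$ be its other edge at $y$, which also differs from $g$ and $g'$. Then (R1) and (5.2) show that $ew$ is realisable. If $b$ has order 2, write $ew=e(gw)e$. Our realisation of $gw=gg'$ uses no $b$-edges, so it can be placed between the two copies of $e$ from (R3).

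Thus $ee'=(ew)(we')$ is realisable for all edges $e,e'$ at $y$.

(ii) Let $e_0,e_1,e_2$ form a path. If $\widetilde G_a$ has degree 2, then (R2) realises $e_0e_2$. Otherwise take a third edge $f$ at the common vertex of $e_0$ and $e_1$. By bipartiteness, $e_2$ is disjoint from $f$. Apply (5.2) with $e=e_0$, $g=e_1$ and $w=e_2$ to realise $e_0e_2$.

Now take any path $e_0,\dots,e_d$, and put $w_i=e_i+e_{i+1}$. Each $w_iw_{i+1}$ is realisable, and $w_i^2=1$. Therefore
$$e_0e_d=(e_0w_0)(w_0w_1)\cdots(w_{d-1}e_d)$$
is realisable. Since $\widetilde G_a$ is connected, this proves (ii). ∎

**Passing to a limit.** Consider a sequence of abelian groups $\Gamma_\nu$, each with $d$ specified elements, distinct up to sign, whose orders tend to infinity. Along a subsequence, every integer relation among these elements eventually holds or eventually fails. Let $L$ be the quotient of $\mathbb Z^d$ by the relations that eventually hold.

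These relations form a finitely generated group. So for large $\nu$ there is a homomorphism $L\to\Gamma_\nu$, and it is eventually injective on any given finite set. Consequently, a nonzero realisable product of edges gives, for large $\nu$, a gadget of size independent of $\nu$ that performs the corresponding splices.

Given an integer $J$, call $b$ *short for $a$* if $b=ja$ with $|j|\le J$.

**Lemma 8.** *There is an absolute $J$ with the following property. Suppose all elements of $S$ have order greater than $J$. Let $a\in S$, and let $b,c\in S\cup(-S)$ be not short for $a$, with $b-c\notin\langle a\rangle$. Then there is a gadget for $a$, with at most $J$ edges and using only the colours of $a,b,c$, whose two splices join the line of $0$ to the lines of $b$ and $c$.*

*Proof.* Otherwise take counterexamples with $J\to\infty$, and pass to the limit on the two or three generators involved. In the limit, the lines of $0,b,c$ are distinct. Lemma 7(i) gives a gadget of bounded size, a contradiction. ∎

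Fix this $J$. The translate of this gadget by $x$ is the *$(b,c)$-elbow at $x$*.

## 6. Proof of Theorem B

Let $C$ be large. If every generator generates $\Gamma$, there is nothing to prove. Otherwise $C$-goodness implies that every generator has order at least $C$. All implicit constants below are absolute.

If $k\le2J+2$, let $S$ be a single *block*. Otherwise partition $S$ into blocks of sizes between $J+1$ and $2J+2$.

For a block $T$, put $\Lambda_T=\langle T\rangle$. For $a\in T$, let $G_a$ be the graph on $\Lambda_T/\langle a\rangle$ that joins $y$ to $y\pm t$ for every $t\in T$ not short for $a$. Loops are kept and parallel edges are identified. This graph is connected and vertex-transitive. We use a translate of it on each coset of $\Lambda_T$.

The *stock* contains, for each $T$, each $a\in T$, each $a$-line of $X$, and each pair $b,c\in T\cup(-T)$ allowed by Lemma 8, one $(b,c)$-elbow at a point of that line. These points will be chosen at the end. Until then, assume that the supports are disjoint from each other and from all the other modifications.

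The edges of a connected rooted graph can be split into adjacent pairs, with at most one edge left over, and that edge is at the root. To see this, orient the graph and reverse paths to the root until all other out-degrees are even. Hence **the stock can perform the splices of any connected subgraph of $G_a$ with an even number of edges.**

Splicing along a spanning tree of $G_a$ gives one cycle. This cycle traverses each line in a consistent direction, and traverses lines adjacent in the tree in opposite directions. A further splice that closes an odd cycle with the tree, such as a loop, is therefore a twist.

**Lemma 9.** *Suppose exactly one splice has been made in colour $a$ in a coset of $\Lambda_T$, along an edge $r$ of $G_a$. Then the stock can complete colour $a$ to a single cycle on this coset.*

*Proof.* Let $q=|V(G_a)|$. If $q$ is odd, then $r$ lies on the odd cycle given by the multiples of its direction. Splice along a spanning tree containing the rest of this cycle.

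If $q$ is even and $r$ is not a loop, delete one end of $r$ and splice along a spanning tree of what remains. Such a tree exists because a finite connected vertex-transitive graph has no cut vertex.

If $q$ is even and $r$ is a loop, use a spanning tree and a loop at another vertex. In the cycle produced by the tree, no two lines occur in the cyclic pattern $y,y',y,y'$. So the two twists do not interfere. ∎

**Lemma 10.** *For each block $T$ there is a set $B_T$ of $O(1)$ edges in $\Lambda_T$, with colours in $T$, partitioned into a recoloured set and supports of gadgets, with the following property. Wherever the stock is placed, these modifications together with part of the stock make every colour of $T$ a single cycle on $\Lambda_T$.*

*Proof.* We use boundedly many objects of bounded size, which can be translated within $\Lambda_T$ to be edge-disjoint. A colour $a$ can be completed on its own in each of the following cases.

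- If $G_a$ has odd order, use a spanning tree.
- If $G_a$ has even order and is not bipartite, use a spanning tree and an edge closing an odd cycle.
- If $a$ is short for some other $t\in T$, an $(a,t)$-switch only reverses a short segment of a $t$-line. This gives a gadget with one splice.
- If $2t=\pm2a$ for some other $t\in T$, the last construction in (R3) gives a gadget with one splice.

In the last two cases $t$ is not short for $a$, because the orders are large. So Lemma 9 applies.

Call the remaining colours *stubborn*. A stubborn colour is not short for any other member of $T$. A switch between two stubborn colours therefore lets Lemma 9 complete both. If there is exactly one stubborn colour $a$, switch it with any $t\in T$ not short for $a$, and use Lemma 9 for both $a$ and $t$.

After pairing stubborn colours, it remains to treat three stubborn colours $a,b,c$. By compactness, it suffices to take a sequence of such blocks with orders tending to infinity and limit $L$, and to give a construction whose size is independent of $\nu$.

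The graphs $\widetilde G_a,\widetilde G_b,\widetilde G_c$ are bipartite, since they map homomorphically to $G_a,G_b,G_c$. None of $a,b,c$ is a multiple of another, since that would give a loop. No two of them have order 2 modulo each other in $L$. Indeed, $2a=ib$ and $2b=ja$ imply $ij=4$, so either one is a multiple of the other or $2a=\pm2b$.

Thus, for at most one of the three colours, both of the others have order 2 modulo it. If there is such a colour, name it $c$. Now Lemma 7(ii) applies to both $a$ and $b$.

*Choosing three switches.* We choose $(a,b)$-switches at $-a$, at $c$, and at a third point. They will give three distinct edges of $\widetilde G_a$ and three distinct edges of $\widetilde G_b$, which also makes the squares edge-disjoint.

Suppose first that $2b\in\langle a\rangle$, after exchanging the names $a,b$ if necessary. Then $2c\notin\langle a\rangle$ by the choice of $c$, and $2c\notin b+\langle a\rangle$ by bipartiteness. So $0,c,2c$ lie in different cosets of $\langle a,b\rangle$. Take $2c$ as the third point.

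Otherwise each of $a,b$ has order at least 4 modulo the other. Replace $a$ by $-a$ if necessary so that $a+c\notin\langle b\rangle$. The first two switches then give distinct edges in both graphs. The switch at $ia+jb$ gives an edge of $\widetilde G_a$ depending only on $j$, and an edge of $\widetilde G_b$ depending only on $i$. Choose $i,j\in\{0,1,2\}$ so that both edges are new.

*Completing colours $a$ and $b$.* Orient the $a$-lines in $\Lambda_T$ forwards or backwards according to the bipartition of $G_a$. A splice along an edge of $G_a$ respects this orientation, so it changes the number of cycles by exactly one. The number of lines is even. After the three switches, colour $a$ therefore has an odd number of cycles.

Choose a finite connected set $U$ of vertices of $\widetilde G_a$ containing the ends of the three edges. On each line of $U$ choose a segment, so that the segments contain all the switched $a$-edges. Three distinct edges in a bipartite graph form a forest, so the switches create no cycle inside these segments. Consequently, every cycle meeting a line in the image of $U$ contains the stretch immediately to the right of one of the segments. These stretches become arbitrarily long as $\nu\to\infty$.

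Since $U$ is connected, splices along at most $|U|-1$ of its edges, made in these stretches, merge all these cycles. Attach the remaining lines by a forest in $G_a$ rooted in the image of $U$. The stock performs the splices of this forest, except for at most one edge at each root. Lift each leftover edge to an edge of $\widetilde G_a$ at a vertex of $U$.

The total number of merges is even. So the splices not supplied by the stock form a product of an even number of edges, at most $2|U|$ of them, all meeting $U$. There are finitely many such products, and each is realisable by Lemma 7(ii). One bounded gadget, placed far to the right, therefore makes colour $a$ a single cycle that respects the chosen orientation.

Do the same for colour $b$. Place the two gadgets disjointly, and away from the three switches and from the square $0,b,b+c,c$.

*Completing colour $c$.* The first two switches have given colour $a$ to the $b$-edges at $0$ and at $c$. We may assume that the lines of $0$ and $b+c$ are oriented forwards, and those of $b$ and $c$ backwards.

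The switch at $-a$ removes the arcs $-a\to0$ and $b\to b-a$, and so creates $b\to0$. The switch at $c$ removes $c+a\to c$ and $b+c\to b+c+a$, and so creates $b+c\to c$. Replacing these two new arcs by the edges $\{b,b+c\}$ and $\{0,c\}$ is a twist, so colour $a$ remains a single cycle.

This replacement is a recolouring of the square $0,b,b+c,c$. It does not affect colour $b$, and it gives colour $c$ exactly one splice along an edge of $G_c$. Lemma 9 now completes colour $c$. ∎

### Joining the cosets

For each $a\in T$, take a chain $\Lambda_T=\Lambda_0<\Lambda_1<\dots<\Gamma$, with generators $b_i$, from Lemma 3. If the chain is nontrivial, then $|T|\ge J+1$, so some $c_a\in T$ is not short for $a$. For each step $i$ and each coset of $\Lambda_i$, provide one $(b_i,c_a)$-elbow for $a$ at a point of that coset.

Let $K$ be a coset of $\Lambda_i$, and designate one $\Lambda_T$-coset in $K$ as its root. We claim that we can select elbows from the steps before $i$, exactly one based in each non-root $\Lambda_T$-coset of $K$, whose $b$-splices form a spanning tree on the $\Lambda_T$-cosets of $K$.

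This follows by induction on $i$. The $\Lambda_i$-cosets in a $\Lambda_{i+1}$-coset form a directed cycle under translation by $b_i$. Select the step-$i$ elbow in each of them except the one containing the root. Apply the induction hypothesis within each $\Lambda_i$-coset. As its root, use the $\Lambda_T$-coset of the selected elbow's base point, or the original root if no elbow was selected.

Apply the claim to $\Gamma$ with root $\Lambda_T$. Every non-root coset receives exactly one $c_a$-splice, so Lemma 9 makes it a single cycle. Lemma 10 does the same for the root. The $b$-splices merge these cycles into a Hamilton cycle.

### Placing the gadgets

Choose the base point of every elbow independently and uniformly in its line or coset. A given edge lies in at most $J$ translates of any one support.

An edge of colour $s$ can occur in three kinds of elbow:

- the $O(1)$ types of stock elbow belonging to the block of $s$;
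- the elbows of the $O(1)$ chains belonging to that block;
- the elbows of chain steps with generator $s$.

All lines have length at least $C$. Together with Lemma 3, this gives $\mu=O(1/C)$ in Lemma 4. The set $\bigcup_T B_T$ has $O(1)$ edges of each colour, so a given elbow meets it with probability $O(1/C)$.

For $C$ large, Lemma 4 makes all the elbow supports disjoint from each other and from $\bigcup_T B_T$. Lemma 1 now gives a Hamilton decomposition of $X$. The explicit constant for odd order is Proposition 5. ∎

The Corollary follows because, under its hypothesis, every proper $S$-subgroup has order at least $Ck$ and misses a generator.
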